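\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gI}{\g_{\mathrm{I}}}
\newcommand{\gII}{\g_{\mathrm{II}}}
\newcommand{\heis}{\mathfrak{heis}_3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}[1]{{}^t\!#1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Almost abelian pseudo-K\"ahler Lie algebras:\\ complete invariants and compact quotients}}
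\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete set of invariants for almost abelian pseudo-K\"ahler Lie algebras up to unitary isomorphism, in every dimension and signature. This corrects and completes the classification of Conti and Gil-Garc\'ia, which omits infinitely many Lie algebras, starting in dimension eight, and lists some isomorphic structures as distinct. The same invariants classify locally conformally pseudo-K\"ahler structures in dimension at least six. We determine the complex structures that admit a pseudo-K\"ahler metric of prescribed signature, both on the Lie algebra and on compact quotients. In the compact case the metric need not be invariant: it exists exactly when the monodromy is conjugate into $\mathrm{U}(p,q)$, and it is cohomologous to a flat metric of the same signature. Finally, we prove that for abelian ideals of codimension two the classification problem is wild, even for two-step nilpotent Lie algebras.
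\end{abstract}

\tableofcontents

\section*{Introduction}

A pseudo-K\"ahler structure consists of a complex structure and a symplectic form of type $(1,1)$, with no positivity requirement. On Lie groups, giving up positivity produces many more invariant examples, and few of them have been classified. There are lists in dimension four \cite{Ova} and for nilpotent Lie algebras of dimension six \cite{CFU}. There are also inductive descriptions, for abelian complex structures \cite{BS} and for a large class of nilpotent Lie algebras \cite{BBL}.\medskip

One can hope for normal forms in all dimensions when the Lie algebra is \emph{almost abelian}, meaning that it has an abelian ideal of codimension one. The almost abelian Lie algebras with a complex or a symplectic structure were determined in \cite{ABDGH}, torsion-free structures on them were studied in \cite{Fre24}, and existence criteria for several kinds of positive-definite metrics are given in \cite{MM}. The work closest to ours is that of Conti and Gil-Garc\'ia \cite{CG}. They write down the pseudo-K\"ahler condition, compute the curvature, and state a classification up to unitary isomorphism in terms of seven families \cite[Theorem 3.4]{CG}.\medskip

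That classification is not complete. Its proof uses that $A-a\Id$ is invertible when $A$ is skew-Hermitian and $a$ is real and nonzero, which can fail in indefinite signature. The failure hides infinitely many Lie algebras, the smallest of dimension eight (Example \ref{ex:missing}). The list also contains more isomorphisms than are stated (Remark \ref{rem:compare}).\medskip

In this paper we solve the classification problem in full. In Section \ref{sec:data} we encode the structure by a skew-Hermitian endomorphism $B$ of the whole Lie algebra, an eigenvector $\xi$ of $B$ with real eigenvalue, and a real number $c$. In Section \ref{sec:class} we classify the pairs $(B,\xi)$, adapting the distinguished types that Cushman and van der Kallen \cite{CK} introduced for orthogonal groups. Our main result, Theorem \ref{thm:main}, shows that two families exhaust all almost abelian pseudo-K\"ahler Lie algebras, and determines all the unitary isomorphisms between their members. Corollary \ref{cor:lck} extends it to locally conformally pseudo-K\"ahler structures, whose positive-definite case was treated in \cite{AO}.\medskip

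We then turn to existence. In Section \ref{sec:exist} we fix both the complex structure and the signature, and decide when there is a compatible pseudo-K\"ahler metric (Theorem \ref{thm:exist}). As a consequence we complete the list of Jordan types in \cite[Theorem 4.4]{CG}. In Section \ref{sec:compact} we consider compact quotients, keeping the complex structure invariant but allowing arbitrary metrics. Symmetrization over the group, which settles such questions for positive metrics, does not work here; non-invariant pseudo-K\"ahler metrics are already known to matter on complex parallelizable solvmanifolds \cite{Yam,Has}. We prove that a metric of signature $(p,q)$ exists if and only if the monodromy is conjugate into $\mathrm{U}(p,q)$, and that every pseudo-K\"ahler class contains a flat metric of the same signature (Theorem \ref{thm:compact}). Moreover, if such a solvmanifold is symplectic, then it is pseudo-K\"ahler for some complex structure (Corollary \ref{cor:sympl}).\medskip

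It is natural to ask for a similar classification when the abelian ideal has codimension two. In Section \ref{sec:wild} we show that it would contain the classification of pairs of matrices up to simultaneous similarity, even in the two-step nilpotent case (Theorem \ref{thm:wild}). In this sense, codimension one is the exact range in which normal forms can be expected.

\section{Linear data of an almost abelian pseudo-K\"ahler Lie algebra}\label{sec:data}

Let $\g$ be a real Lie algebra of dimension $2n$, possibly abelian, and let $\h=\ker\theta$ be an abelian ideal of codimension one. We put $D=\ad(e)|_\h$, where $\theta(e)=1$. An almost complex structure $J$ makes $\g$ into a complex vector space $W$, and we write $iX$ for $JX$. Set
\[
\varphi=\theta-i\,\theta\circ J,\qquad N=\ker\varphi=\h\cap J\h .
\]
Thus $\varphi$ is the complex linear form with real part $\theta$. Note that $\h$ spans $W$ over $\C$. The first lemma restates the integrability criterion of \cite{LRV}.

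\begin{lemma}\label{lem:complex}
The structure $J$ is integrable if and only if there is a complex linear map $L\colon W\to W$ such that
\begin{equation}\label{eq:bracket}
[X,Y]=\theta(X)LY-\theta(Y)LX .
\end{equation}
The map $L$ is unique, and $\varphi\circ L=a\varphi$ for some $a\in\R$. Conversely, every pair $(\theta,L)$ with $\theta\ne0$ and $\varphi\circ L\in\R\varphi$ defines an almost abelian Lie algebra with a complex structure.
\end{lemma}

\begin{proof}
Choose $e$ with $\varphi(e)=1$, so that $\h=N\oplus\R Je$. The Nijenhuis tensor vanishes on $N\times N$ and on $\C e\times\C e$, and its value on $(e,X)$ is $DX+JDJX$ for $X\in N$. So $J$ is integrable exactly when $DJ=JD$ on $N$, that is, when $D$ has a complex linear extension $L$. This extension is unique, and \eqref{eq:bracket} is equivalent to $L|_\h=D$. Finally, a complex linear map preserves $\h$ if and only if $\varphi\circ L\in\R\varphi$.
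\end{proof}

\begin{lemma}\label{lem:herm}
A Hermitian form $S$ on $W$ is real on $\h\times\h$ if and only if it is a real multiple of $\varphi\otimes\overline\varphi$.
\end{lemma}

\begin{proof}
Suppose $S$ is real on $\h\times\h$, and let $X\in N$, $Y\in\h$. Both $S(X,Y)$ and $S(iX,Y)$ are real, so they vanish. Hence $N\subset\ker S$. The converse holds because $\varphi$ is imaginary on $\h$.
\end{proof}

A $J$-invariant metric $g$ is the real part of the Hermitian form $\ip XY=g(X,Y)+ig(X,JY)$, and its fundamental form is $\omega=g(J\cdot,\cdot)=-\Im\ip\cdot\cdot$. By \emph{signature} we always mean that of the Hermitian form, so $p+q=n$. A map is \emph{unitary} if it preserves $J$ and $g$. Define $\xi\in W$ and a self-adjoint endomorphism $\Pi$ by
\[
\varphi=\ip\cdot\xi,\qquad \Pi X=\ip X\xi\,\xi .
\]
The next statement is a basis-free form of \cite[Propositions 1.1 and 1.2]{CG}. The isotropic case of that paper is the case $\ip\xi\xi=0$, and its parameter $c_2$ is $-c$.

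\begin{proposition}\label{prop:data}
The pair $(J,g)$ is pseudo-K\"ahler if and only if \eqref{eq:bracket} holds with
\[
L=B+c\,\Pi,\qquad B^*=-B,\quad B\xi=-b\xi,\quad b,c\in\R .
\]
In this case $a=b+c\ip\xi\xi$. Every such triple $(B,\xi,c)$ on a Hermitian space, with $\xi\neq0$, defines an almost abelian pseudo-K\"ahler Lie algebra $\g(B,\xi,c)$.
\end{proposition}

\begin{proof}
Assume that $J$ is integrable. The form $d\omega$ vanishes on $\h$, and for $X,Y\in\h$ we have
\begin{equation}\label{eq:domega}
d\omega(e,X,Y)=-\omega(LX,Y)-\omega(X,LY)=\Im\ip{(L+L^*)X}{Y}.
\end{equation}
By Lemma \ref{lem:herm}, $\omega$ is closed if and only if $L+L^*=2c\Pi$ with $c$ real. The condition $\varphi\circ L=a\varphi$ reads $L^*\xi=a\xi$, that is, $B\xi=(c\ip\xi\xi-a)\xi$.
\end{proof}

\begin{lemma}\label{lem:scale}
A unitary map $f$ is a Lie algebra isomorphism $\g(B,\xi,c)\to\g(B',\xi',c')$ taking $\h$ to $\h'$ if and only if, for some $x\in\R\setminus\{0\}$,
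\[
(B',\xi',c')=(x\,fBf^{-1},\;x^{-1}f\xi,\;x^3c).
\]
\end{lemma}

\begin{proof}
We may assume $f=\Id$. Then $\h=\h'$ means $\xi'=x^{-1}\xi$ with $x$ real, so $\Pi'=x^{-2}\Pi$. The brackets agree if and only if $L'=xL$. Now compare skew-adjoint and self-adjoint parts.
\end{proof}

By \cite[Proposition 1]{Fre12}, the ideal $\h$ is unique unless $\g$ is abelian or isomorphic to $\heis\oplus\R^{2n-3}$. These two cases are covered by the following lemma.

\begin{lemma}\label{lem:heis}
The Lie algebra $\g(B,\xi,c)$ is abelian if and only if $L=0$. It is isomorphic to $\heis\oplus\R^{2n-3}$ if and only if $\ip\xi\xi=0$ and $L=\lambda\Pi$ with $\lambda\in\C\setminus\{0\}$. In either case, it is determined up to unitary isomorphism by the signature.
\end{lemma}

\begin{proof}
We have $[\g,\g]=L\h$, which settles the abelian case. If $[\g,\g]$ is a line, its complex subspace $LN$ is zero, so $L=\ip\cdot\xi z$ with $z\neq0$. The image of $L=2c\Pi-L^*$ lies in $\C\xi$, hence $L=\lambda\Pi$ with $\lambda\ne0$. For such an $L$,
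\[
[X,Y]=i\lambda\,\Im\bigl(\overline{\varphi(X)}\varphi(Y)\bigr)\,\xi .
\]
This bracket defines $\heis\oplus\R^{2n-3}$ exactly when $\xi\in N$, that is, when $\xi$ is null. If $|\nu|^2\nu=\lambda$, the same bracket is obtained by replacing $(\lambda,\xi)$ with $(1,\nu\xi)$. By Witt's theorem, all nonzero null vectors are equivalent under $\mathrm{U}(p,q)$.
\end{proof}

\section{Classification up to unitary isomorphism}\label{sec:class}

We first classify the pairs $(B,\xi)$ of Proposition \ref{prop:data}. We then account for the rescalings of Lemma \ref{lem:scale}, and compare the result with \cite{CG}.

\subsection{Skew-Hermitian endomorphisms with a marked eigenvector}

Fix $m\geq0$. In the following models the indices run from $0$ to $m$, and $u_{m+1}=v_{m+1}=0$.
\begin{itemize}
\item For $\zeta\in i\R$ and $\varepsilon=\pm1$, the space $\Delta_m^\varepsilon(\zeta)$ has a basis $\{u_j\}$ with
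\[
Bu_j=\zeta u_j+iu_{j+1},\qquad \ip{u_j}{u_k}=\varepsilon\,\delta_{j+k,m}.
\]
\item For $\zeta\in\C$, the space $\Delta_m(\zeta,-\overline\zeta)$ has a basis $\{u_j,v_j\}$ with
\[
Bu_j=\zeta u_j+iu_{j+1},\quad Bv_j=-\overline\zeta v_j+iv_{j+1},\qquad \ip{u_j}{v_k}=\delta_{j+k,m},\quad \ip{u_j}{u_k}=\ip{v_j}{v_k}=0 .
\]
\end{itemize}
We identify $\Delta_m(\zeta,-\overline\zeta)$ with $\Delta_m(-\overline\zeta,\zeta)$. The \emph{blocks} are the spaces $\Delta_m^\pm(\zeta)$, and the spaces $\Delta_m(\zeta,-\overline\zeta)$ with $\Re\zeta\neq0$. The vectors $(u_j\pm v_j)/\sqrt2$ show that $\Delta_m(0,0)$ is the orthogonal sum of $\Delta_m^+(0)$ and $\Delta_m^-(0)$. The notation is that of \cite{CG}, with differently normalized bases.

\begin{theorem}[\cite{BC}]\label{thm:BC}
A non-degenerate Hermitian space with a skew-Hermitian endomorphism is isomorphic to an orthogonal sum of blocks, which are unique up to order.
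\end{theorem}

The formal sum $t$ of these blocks is the \emph{type} of the endomorphism. Types form a free abelian monoid $\mathcal U$, and we write $(V(t),B(t))$ for the orthogonal sum defined by $t$. For real $x\neq0$, let $x\cdot t$ be the type of $xB(t)$. Rescaling the bases gives
\begin{equation}\label{eq:xt}
x\cdot\Delta_m^\varepsilon(\zeta)=\Delta_m^{\varepsilon\sgn(x)^m}(x\zeta),\qquad x\cdot\Delta_m(\zeta,-\overline\zeta)=\Delta_m(x\zeta,-x\overline\zeta).
\end{equation}

Now let $B$ be skew-Hermitian on $W$, and let $B\xi=-b\xi$ with $\xi\neq0$ and $b\in\R$. Put
\[
K=-i(B+b\Id),\qquad\text{so that}\qquad K^*=-i(B-b\Id),\quad K\xi=0 .
\]
Since $\ker K\cap K^nW=0$, there is a largest $m\geq0$ with $\xi\in K^mW$. Choose $v$ with $K^mv=\xi$, and set
\[
\mu=\ip\xi v\ \text{ if }b=0,\qquad \mu=0\ \text{ if }b\neq0 .
\]
When $b=0$ the map $K$ is self-adjoint, so $\mu$ is real and independent of $v$. The invariants $m$ and $\mu$ are the Hermitian counterparts of the distinguished height and the modulus of \cite{CK}.

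\begin{proposition}\label{prop:pointed}
There is a non-degenerate $B$-invariant subspace $Z$ containing $\xi$ such that:
\begin{enumerate}
\item if $\mu\neq0$, then $Z\cong\Delta_m^{\sgn\mu}(0)$ with $\xi=|\mu|^{1/2}u_m$;
\item if $\mu=0$, then $Z\cong\Delta_m(b,-b)$ with $\xi=v_m$.
\end{enumerate}
The type $t$ of $B|_{Z^\perp}$ does not depend on $Z$. The quadruple $(b,m,\mu,t)$ determines $(W,B,\xi)$ up to unitary equivalence, and every quadruple with $b\mu=0$ occurs.
\end{proposition}

\begin{proof}
Let $R=\C[s]/(s^{m+1})$, with conjugation acting on coefficients. Make $E=\ker(K^*)^{m+1}$ and $F=\ker K^{m+1}$ into $R$-modules by letting $s$ act as $K^*$ and $K$ respectively. For $X\in E$ and $Y\in F$, define
\[
(X,Y)=\sum_{j=0}^m\ip X{K^jY}\,s^{m-j}\in R .
\]
Then $(\alpha X,\beta Y)=\alpha\overline\beta\,(X,Y)$ for $\alpha,\beta\in R$. We have $v\in F$, and the constant term of $(X,v)$ is $\ip X\xi$. If $b=0$, then $E=F$ and $(Y,X)=\overline{(X,Y)}$.\medskip

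Suppose $\mu\neq0$, and let $\varepsilon=\sgn\mu$. The element $\varepsilon(v,v)$ is real with constant term $|\mu|$, so it has a real square root $\alpha$ with constant term $|\mu|^{1/2}$. Then $u_0=\alpha^{-1}v$ satisfies $(u_0,u_0)=\varepsilon$. The vectors $u_j=K^ju_0$ form a standard basis of $\Delta_m^\varepsilon(0)$, and $\xi=|\mu|^{1/2}u_m$.\medskip

Suppose $\mu=0$. Since $\xi\notin K^{m+1}W=E^\perp$, there is $u\in E$ such that $(u,v)$ is a unit. Multiplying $u$ by a unit, we get $(u,v)=1$. We claim that $Ru$ and $Rv$ can be taken to be isotropic. For $b\neq0$ this is automatic, because the generalized eigenspaces of $B$ for $b$ and $-b$ are isotropic. For $b=0$ we have $(v,v)\in sR$, and the equation
\[
(v+\alpha u,v+\alpha u)=(v,v)+2\alpha+\alpha^2(u,u)=0
\]
has a real solution $\alpha\in sR$. Indeed, the iteration $\alpha\mapsto-\frac12\bigl((v,v)+\alpha^2(u,u)\bigr)$, started at $0$, stabilizes because $s$ is nilpotent. Replace $v$ with $v+\alpha u$, which does not change $K^mv$. Normalize $u$ again so that $(u,v)=1$, and then replace it with $u-\frac12(u,u)v$. This proves the claim. Now $u_j=(K^*)^ju$ and $v_j=K^jv$ form a standard basis of $\Delta_m(b,-b)$, and $v_m=\xi$.\medskip

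The type of $B$ is the sum of $t$ and the type of $B|_Z$, and the latter depends only on $(b,m,\mu)$. So $t$ is well defined by Theorem \ref{thm:BC}. Finally, $(W,B,\xi)$ is equivalent to the model $Z\oplus V(t)$, and each such model has the invariants used to define it.
\end{proof}

\subsection{The two families}

For $m\geq0$, $\varepsilon=\pm1$, $t\in\mathcal U$ and $b,c\in\R$, define
\begin{align*}
\gI(m,\varepsilon,t,c)&=\g(B,u_m,c)&&\text{on }\ \Delta_m^\varepsilon(0)\oplus V(t),\\
\gII(m,b,t,c)&=\g(B,v_m,c)&&\text{on }\ \Delta_m(b,-b)\oplus V(t).
\end{align*}
The bracket is \eqref{eq:bracket}. The map $L$ agrees with $B$ on $V(t)$ and on all the basis vectors except $u_0$, where
\begin{equation}\label{eq:Lu0}
Lu_0=Bu_0+c\varepsilon u_m\ \text{ in }\gI,\qquad Lu_0=Bu_0+cv_m\ \text{ in }\gII .
\end{equation}
We call a member of these families \emph{exceptional} if $B(t)=0$ and it appears in one of the two lists
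\[
\text{(A)}\quad \gI(0,\varepsilon,t,0),\ \ \gII(0,0,t,0);\qquad\qquad
\text{(H)}\quad \gI(1,\varepsilon,t,c),\ \ \gII(0,0,t,c')\text{ with }c'\neq0 .
\]

\begin{theorem}\label{thm:main}
Every almost abelian pseudo-K\"ahler Lie algebra is unitarily isomorphic to a member of $\gI$ or $\gII$. Two members are unitarily isomorphic precisely in the following cases:
\begin{enumerate}
\item they are $\gI(m,\varepsilon,t,c)$ and either itself or $\gI(m,(-1)^m\varepsilon,(-1)\cdot t,-c)$;
\item they are $\gII(m,b,t,c)$ and $\gII(m,xb,x\cdot t,x^3c)$, with $x\in\R\setminus\{0\}$;
\item they are exceptional, belong to the same list, and have the same signature.
\end{enumerate}
The exceptional members in \textup{(A)} are abelian, and those in \textup{(H)} are isomorphic to $\heis\oplus\R^{2n-3}$.
\end{theorem}

\begin{proof}
Replace $(B,\xi,c)$ with $(xB,x^{-1}\xi,x^3c)$. Then $K$ becomes $xK$, the integer $m$ is unchanged, and $v$ can be replaced with $x^{-m-1}v$. So $b$ becomes $xb$ and $\mu$ becomes $x^{-m-2}\mu$. By \eqref{eq:xt}, the type of the new subspace $Z$ is $x$ times the old one, and hence $t$ becomes $x\cdot t$. By Lemma \ref{lem:scale} and Proposition \ref{prop:pointed}, the classes under unitary isomorphisms preserving $\h$ are therefore the orbits of the action
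\[
(b,m,\mu,t,c)\longmapsto(xb,\;m,\;x^{-m-2}\mu,\;x\cdot t,\;x^3c).
\]
The points with $\mu=0$ form the family $\gII$, and the action gives (2). If $\mu\neq0$, we can arrange $\mu=\varepsilon=\pm1$, which gives the family $\gI$. Only $x=\pm1$ preserves this normalization, and we obtain (1).\medskip

It remains to find the members that are abelian or isomorphic to $\heis\oplus\R^{2n-3}$, since $\h$ is unique for all the others. We use Lemma \ref{lem:heis}. The condition $L=0$ means $B=0$ and $c=0$, which gives (A). Suppose that $\xi$ is null and $L=\lambda\Pi\neq0$. Then $B=i(\Im\lambda)\Pi$, so $B(t)=0$, $b=0$, and $B|_Z$ has rank at most one. This leaves $\gI$ with $m=1$, where $L=(c+i\varepsilon)\Pi$, and $\gII$ with $m=0$, where $L=c\Pi$. We obtain (H), and (3) follows from the last assertion of Lemma \ref{lem:heis}.
\end{proof}

\begin{example}\label{ex:missing}
Let $\g=\R^7\rtimes_D\R e_8$, where
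\begin{gather*}
De_1=-e_1,\quad De_2=-e_2,\quad De_3=-e_3-e_1,\quad De_4=-e_4-e_2,\\
De_5=e_5,\quad De_6=e_6,\quad De_7=e_7-e_6 .
\end{gather*}
Set $Je_{2j-1}=e_{2j}$ and $\omega=-e^{17}-e^{28}+e^{36}-e^{45}$, a non-degenerate form of type $(1,1)$. The map $D$ commutes with $J$ on the span of $e_1,\dots,e_6$, and it annihilates $\omega|_{\R^7}$. So the structure is pseudo-K\"ahler; it is $\gII(1,1,0,0)$, with $\xi=e_1$. Here $D$ has exactly one Jordan block of size two with eigenvalue $1$. In each of the seven families of \cite[Theorem 3.4]{CG}, the Jordan blocks of size at least two with a nonzero real eigenvalue come from a complex linear map, so they occur in pairs. Hence $\g$ belongs to none of those families, even as a Lie algebra.
\end{example}

\begin{remark}\label{rem:compare}
The family $\g_0$ of \cite{CG} corresponds to $\gI$ with $m=0$, and $\g_1$ to $\gII$ with $m=0$ and $b\neq0$. The families $\g_2,\dots,\g_6$ have $\xi$ null and $b=0$. The missing Lie algebras are the $\gII(m,b,t,c)$ with $m\geq1$ and $b\neq0$; the argument of Example \ref{ex:missing} applies to all of them by the proof of Corollary \ref{cor:jordan}. By \cite[Proposition 2.3]{CG}, they are Ricci-flat, and flat only for $c=0$.

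There are also further isomorphisms among the seven families. By Lemma \ref{lem:heis}, $\g_4(t,c_1)$ and $\g_5(t)$ are unitarily isomorphic when $A(t)=0$. Moreover, Theorem \ref{thm:main} leaves only finitely many nilpotent classes with $c=0$ in each dimension. So the continuous parameters $x$ of the nilpotent Lie algebras $\g_2(t,x)$ are not moduli.
\end{remark}

\subsection{Locally conformally pseudo-K\"ahler structures}

A pseudo-Hermitian structure is \emph{strictly locally conformally pseudo-K\"ahler} if $J$ is integrable and $d\omega=\vartheta\wedge\omega$ for a closed one-form $\vartheta\neq0$.

\begin{corollary}\label{cor:lck}
In dimension $2n\geq6$, the unitary isomorphism classes of almost abelian strictly locally conformally pseudo-K\"ahler Lie algebras are in bijection with the quintuples $(b,m,\mu,t,c)$ such that $b\mu=0$ and $\dim_\C(Z\oplus V(t))=n$. The bracket is \eqref{eq:bracket}, with $\theta=\vartheta$ and $L=B+c\Pi-\frac12\Id$.
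\end{corollary}

\begin{proof}
We have $(\vartheta\wedge\omega)|_\h=d\omega|_\h=0$, and $\omega|_\h$ has rank $2n-2\geq4$. Hence $\vartheta|_\h=0$, and we may take $\theta=\vartheta$. By \eqref{eq:domega} and Lemma \ref{lem:herm}, the equation $d\omega=\theta\wedge\omega$ is equivalent to $L+L^*+\Id=2c\Pi$. As before, $\varphi\circ L\in\R\varphi$ means $B\xi\in\R\xi$. A unitary isomorphism preserves $\vartheta$, hence also $\xi$, $B$ and $c$. Now apply Proposition \ref{prop:pointed}.
\end{proof}

\section{Complex structures admitting a pseudo-K\"ahler metric}\label{sec:exist}

Here we fix the complex structure, that is, the pair $(\theta,L)$, and look for a metric. For a complex matrix $T$ of order $p+q$, let $\nu(T)$ be the number of its Jordan blocks of odd size with eigenvalue in $i\R$. The block $\Delta_m^\varepsilon(\zeta)$ contributes $\varepsilon$ to $p-q$ when $m$ is even, and all other blocks are neutral. So Theorem \ref{thm:BC} shows that $T$ is conjugate into $\mathfrak u(p,q)$ if and only if
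\begin{equation}\label{eq:crit}
\text{the Jordan form of $T$ is invariant under $\zeta\mapsto-\overline\zeta$,\quad and}\quad |p-q|\leq\nu(T).
\end{equation}

\begin{lemma}\label{lem:jordan}
In $\gI$ with $m\geq1$, and in $\gII(0,0,t,c)$ with $c\neq0$, the map $L|_Z$ is a single nilpotent Jordan block. In all the other members of $\gII$, the space $Z$ is the sum of two Jordan blocks of $L$ of size $m+1$, with eigenvalues $b$ and $-b$, and $\varphi$ vanishes on the second.
\end{lemma}

\begin{proof}
In the first two cases, \eqref{eq:Lu0} shows that $L|_Z$ is nilpotent with cyclic vector $u_0$. In the remaining cases, put
\[
u_0'=u_0+\tfrac{c}{2b}v_m\ \ (b\neq0),\qquad u_0'=u_0+icv_{m-1}\ \ (b=0,\ m\geq1),\qquad u_0'=u_0\ \ (b=m=c=0).
\]
Then $Lu_0'=bu_0'+iu_1$. The two blocks are spanned by $u_0',u_1,\dots,u_m$ and by $v_0,\dots,v_m$.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $(\g,J)$ be an almost abelian Lie algebra with a complex structure, given by $(\theta,L)$. It admits a compatible pseudo-K\"ahler metric of signature $(p,q)$ if and only if one of the following holds:
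\begin{enumerate}
\item $L$ is conjugate into $\mathfrak u(p,q)$;
\item $L$ has an eigenvector outside $N$, and $L|_N$ is conjugate into $\mathfrak u(p-1,q)$ or $\mathfrak u(p,q-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), take a Hermitian form of signature $(p,q)$ for which $L$ is skew-Hermitian, and apply Proposition \ref{prop:data} with $c=0$. In case (2), let $e$ be an eigenvector with $\varphi(e)=1$; its eigenvalue is $a$. Extend the Hermitian form of $N$ by declaring $e\perp N$ and $\ip ee=\varepsilon$, with the sign that gives signature $(p,q)$. Then $\xi=\varepsilon e$, and $L-\varepsilon a\Pi$ is skew-Hermitian.

Conversely, suppose that a metric exists. Both conditions are unaffected by rescaling $\theta$, so we may assume that $(B,\xi,c)$ is in one of the two families. For $\gI$ with $m=0$, condition (2) holds with $e=u_0$. For $\gII(0,0,t,c)$ with $c\neq0$, Lemma \ref{lem:jordan} shows that $L$ is conjugate to $B(\Delta_1^+(0)+t)$, and this type has signature $(p,q)$. In all other cases the same lemma shows that $L$ is conjugate to $B$.
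\end{proof}

As in \cite{CG}, let $j(D)$ be the formal sum of the real Jordan blocks of $D$, and let $J_m(\alpha)$ be the block of size $m+1$ with real eigenvalue $\alpha$. We set $J_{-1}(\alpha)=0$. Let $\mathcal Q$ be the set of real Jordan types of the endomorphisms $B(t)$, $t\in\mathcal U$.

\begin{corollary}\label{cor:jordan}
The Lie algebra $\R^{2n-1}\rtimes_D\R$ admits a pseudo-K\"ahler structure if and only if, for some $a\in\R$ and $m\geq0$, the type $j(D)$ lies in one of the sets
\[
J_0(a)+\mathcal Q,\qquad J_m(0)+J_{m+1}(0)+\mathcal Q,\qquad J_{m-1}(a)+J_m(a)+2J_m(-a)+\mathcal Q .
\]
\end{corollary}

\begin{proof}
The list is invariant under rescaling $D$, so it suffices to compute $j(D)$ for the two families. Consider a Jordan block of $L$ of size $k+1$ on which $\varphi\neq0$. Its eigenvalue is $a$, and it has a cyclic vector $z$ with $\varphi(z)=1$. Its intersection with $\h$ is the sum of the real cyclic subspaces generated by $iz$ and $(L-a)z$, so it contributes $J_k(a)+J_{k-1}(a)$ to $j(D)$. The subspace $V(t)\subset\h$ contributes an arbitrary element of $\mathcal Q$. Thus $\gI$ with $m=0$ gives the first set. The two cases of Lemma \ref{lem:jordan} give the second and the third.
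\end{proof}

The types in the third set with $a\neq0$ and $m\geq1$ must be added to \cite[Theorem 4.4]{CG}.

\section{Pseudo-K\"ahler metrics on compact quotients}\label{sec:compact}

Let $G$ be a simply connected almost abelian Lie group with a left-invariant complex structure. Let $\Gamma\subset G$ be a lattice and $M=\Gamma\backslash G$. In this section, metrics on $M$ are not assumed to be invariant.\medskip

We can choose $\h$ so that $\Lambda=\Gamma\cap\exp\h$ is a lattice in $\exp\h\cong\h$. If $\g$ is not nilpotent, then $\h$ is the nilradical and this is Mostow's theorem \cite{Mos}. If $\g$ is nilpotent, the admissible $\theta$ are the nonzero solutions of $\theta\wedge d\alpha=0$, $\alpha\in\g^*$. These linear equations are defined over $\mathbb Q$ for the rational structure given by $\Gamma$, so we can take $\theta$ rational. We scale $\theta$ so that the image of $\Gamma$ in $G/\exp\h\cong\R$ is $\mathbb Z$.\medskip

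By \eqref{eq:bracket}, sending $X$ to the affine map $w\mapsto\theta(X)Lw+X$ is a homomorphism $\g\to\mathfrak{aff}(W)$. So $G$ acts on $W$ by complex affine maps, with $\h$ acting by translations. Put $y=\theta(w)$. Along the flow of $e$ we have $\dot y=1+ay$, so the orbit map of the origin is a biholomorphism from $G$ onto $\Omega=\{1+ay>0\}$. Thus $M=\Gamma\backslash\Omega$, where $\Gamma$ is generated by $\Lambda$ and a map
\[
\gamma(w)=Pw+w_0,\qquad P=e^L .
\]
We call $P\in\mathrm{GL}(W)$ the \emph{monodromy}. Since $P|_\h=e^D$ preserves $\Lambda$, it has determinant one. Hence the real determinant of $P$ is $e^a$.

\begin{theorem}\label{thm:compact}
The complex manifold $M$ admits a pseudo-K\"ahler metric of signature $(p,q)$ if and only if $P$ is conjugate into $\mathrm{U}(p,q)$. In that case $M$ is biholomorphic to $\Gamma\backslash G'$, for an almost abelian group $G'$ with a left-invariant complex structure, in such a way that every pseudo-K\"ahler form on $M$ is cohomologous to a flat $G'$-invariant one of the same signature.
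\end{theorem}

Modifying the group to compute the cohomology of a solvmanifold is a known device; see for instance \cite{CF}. Here we also have to control the complex structure and the signature.

\begin{proof}
If $P$ preserves a Hermitian form of signature $(p,q)$, the corresponding constant metric on $\Omega$ descends to $M$. Conversely, let $\omega$ be a pseudo-K\"ahler form on $M$ of signature $(p,q)$.\medskip

\emph{Step 1: averaging along the fibres.} The manifold $M$ fibres over a circle with fibre $T=\h/\Lambda$. Averaging over $T$ defines a projection on the forms of $M$, which commutes with $d$ and preserves the bidegree. Over an interval it induces the identity in cohomology, so its kernel is acyclic there. By the Mayer--Vietoris sequence, its kernel is acyclic on $M$. Hence $\omega$ is cohomologous to its average $\overline\omega$.

Being closed and invariant under translations by $\h$, the form $\overline\omega$ restricts to the same constant form $\sigma$ on all the hyperplanes $y=\text{const}$. Put $\tau=\theta\wedge(\theta\circ J)$. By Lemma \ref{lem:herm},
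\[
\overline\omega=\omega_0+f(y)\,\tau,
\]
where $\omega_0$ is a constant $(1,1)$-form. We have $P^*\tau=e^{2a}\tau$, and invariance under $\gamma$ gives $P^*\omega_0=\omega_0+\kappa\tau$ for some $\kappa\in\R$.\medskip

\emph{Step 2: $a=0$.} Suppose $a\neq0$. Adding a multiple of $\tau$ to $\omega_0$, we may assume $\kappa=0$. Then $P^*$ multiplies $\omega_0^n$ by $1$ and $\tau\wedge\omega_0^{n-1}$ by $e^{2a}$. But it multiplies every constant form of top degree by $e^a$, so both forms vanish. Thus $\overline\omega^n=0$, contradicting $\int_M\overline\omega^n=\int_M\omega^n\neq0$.\medskip

\emph{Step 3: the group $G'$.} Now $\Omega=W$, $y\circ\gamma=y+1$, and $f(y+1)=f(y)-\kappa$. So $f$ is the sum of an affine function and the derivative of a periodic function $\psi$. The form $\psi'(y)\tau=d(\psi(y)\,\theta\circ J)$ is exact on $M$. Hence $\omega$ is cohomologous to a closed $\Gamma$-invariant form $\omega_1$ in the finite-dimensional space
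\[
\mathcal E=\Lambda^{1,1}_\R W^*\oplus\R\,y\tau .
\]

Let $L'$ be the logarithm of $P$ whose eigenvalues have imaginary part in $(-\pi,\pi]$. It is a polynomial in $P$, and $\varphi\circ L'=0$ because $\varphi\circ P=\varphi$. By Lemma \ref{lem:complex}, the pair $(\theta,L')$ defines an almost abelian group $G'$, which is independent of $\omega$. As above, $G'$ acts simply transitively and holomorphically on $W$, and contains the translations by $\h$. Let $\chi(z)=(e^z-1)/z$. The map $\chi(L')$ is invertible, and $e'=\chi(L')^{-1}w_0$ satisfies $\theta(e')=1$. The element $\exp e'\in G'$ acts as $\gamma$. Thus $\Gamma\subset G'$ and $M=\Gamma\backslash G'$.

The group $G'$ preserves $\mathcal E$, and $\h$ acts trivially on it. The eigenvalues of the generator $\mathcal L$ of the action of $\exp(\R e')$ are $0$ and the sums $\zeta+\overline\eta$, where $\zeta,\eta$ are eigenvalues of $L'$. Their imaginary parts lie in $(-2\pi,2\pi)$, so $\chi(\mathcal L)$ is invertible. From $0=(\gamma^*-\Id)\omega_1=\chi(\mathcal L)\mathcal L\omega_1$ we get $\mathcal L\omega_1=0$. So $\omega_1$ is $G'$-invariant, and it is non-degenerate because $\int_M\omega_1^n\neq0$.

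Since $G'$ has a lattice, it is unimodular, and $\omega_1$ is flat by \cite[Corollary 2.5]{CG}. Let $(p_1,q_1)$ be its signature. When $a=0$, condition (2) of Theorem \ref{thm:exist} implies condition (1). Therefore $L'$ is conjugate into $\mathfrak u(p_1,q_1)$, and $P$ into $\mathrm{U}(p_1,q_1)$.\medskip

\emph{Step 4: the signature.} Write $\omega-\omega_1=d\eta$. Restrict this form to the fibre $T$ over $y=0$, and then to the directions in $N$. We obtain a smooth map $\rho\colon T\to\Lambda^{1,1}N^*$. Its Fourier coefficients are
\[
\rho_k=i\,k|_N\wedge\eta_k|_N,\qquad k\in2\pi\Lambda^*\subset\h^* .
\]
If $k|_N=0$, then $\rho_k=0$. Otherwise we split the equation $k|_N\wedge\rho_k=0$ into types, and find that $\rho_k$ is a multiple of $(k|_N)^{1,0}\wedge(k|_N)^{0,1}$. So $\rho_ke^{ik}$ is a multiple of $\partial\overline\partial e^{ik}$, the derivatives being taken along $N$. Hence $\rho$ is a uniform limit of forms $i\partial\overline\partial f_j$, with $f_j$ real trigonometric polynomials on $T$.

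The form $\omega_1|_N$ is constant on $T$. It is positive-definite on a subspace $N_+$ of dimension at least $p_1-1$. At a minimum point of $f_j$ we have $i\partial\overline\partial f_j\geq0$, so for large $j$ the form $\omega$ is positive-definite on $N_+$ at that point. Thus $p\geq p_1-1$. Using maximum points we get $q\geq q_1-1$, and so $|q-q_1|\leq1$. Finally, $\int_M\omega^n=\int_M\omega_1^n$ has sign $(-1)^q=(-1)^{q_1}$. Therefore $(p,q)=(p_1,q_1)$.
\end{proof}

\begin{example}
Let $W=\C^3$, $\varphi=w_3$ and $L=\operatorname{diag}(r,-r+2\pi i,0)$, where $e^r+e^{-r}=3$. The matrix $\operatorname{diag}(e^r,e^{-r})$ preserves a lattice $\Lambda_0\subset\R^2$. Take $\Lambda=(\Lambda_0+i\Lambda_0)\times i\mathbb Z$ and $w_0=(0,0,1)$. By Theorem \ref{thm:exist} and \eqref{eq:crit}, there is no $G$-invariant pseudo-K\"ahler metric compatible with $J$. However, $P=\operatorname{diag}(e^r,e^{-r},1)$ preserves $2\Re(w_1\overline w_2)\pm|w_3|^2$, so $M$ is pseudo-K\"ahler. Thus $G'$ cannot in general be replaced with $G$.
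\end{example}

\begin{corollary}\label{cor:sympl}
If $M$ admits a symplectic form, then it admits a flat pseudo-K\"ahler structure, possibly with a different complex structure.
\end{corollary}

\begin{proof}
Average the symplectic form as in Step 1. We obtain a $P$-invariant form $\sigma\in\Lambda^2\h^*$, which has rank $2n-2$ because the top power of the average has nonzero integral. Since $\det P|_\h=1$, the map $P$ fixes the line $\ker\sigma$. Split $\h=\h_+\oplus\h_0\oplus\h_-$ into sums of generalized eigenspaces of $P$, for eigenvalues of modulus $>1$, $=1$ and $<1$. Then $\h_\pm$ are isotropic and dual to each other under $\sigma$, so $\dim\h_0$ is odd. If $a\neq0$, then $\h_0$ is a complex subspace of $N$, which is impossible. So $a=0$, the spaces $\h_\pm$ are complex, and $W=\h_+\oplus W_0\oplus\h_-$, where the eigenvalues of $P$ on $W_0$ have modulus one.

Replace $J$ on $\h_-$ with the complex structure $J'$ defined by $\sigma(J'X,JY)=\sigma(X,Y)$, for $X\in\h_-$ and $Y\in\h_+$. It commutes with $P$, and $\sigma$ becomes a non-degenerate $(1,1)$-form on $\h_+\oplus\h_-$. By \eqref{eq:crit}, applied to a logarithm, $P|_{W_0}$ preserves a non-degenerate Hermitian form. The resulting constant pseudo-K\"ahler structure on $W$ is $\Gamma$-invariant.
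\end{proof}

\section{Abelian ideals of codimension two}\label{sec:wild}

A classification problem is called \emph{wild} if it contains that of pairs of square matrices up to simultaneous similarity. The classification of Lie algebras with an abelian ideal of codimension two is wild \cite{FKPS}. We show that the pseudo-K\"ahler problem is wild already on two-step nilpotent Lie algebras whose bracket is given by a single matrix pencil. The encoding of matrix pairs by forms is of a standard kind; compare \cite{BLS}.\medskip

Let $V$ be a complex vector space, and let $V^*$ be its real dual, with $J\alpha=-\alpha\circ J$. Given a symmetric complex bilinear form $Q$ and a sesquilinear form $H$ on $V$, put
\[
S(X,Y)=Q(X,Y)+H(X,Y)+H(Y,X),\qquad H^\dagger(X,Y)=\overline{H(Y,X)} .
\]
Define $\mathfrak k(Q,H)=\C\oplus V\oplus V^*$, whose only nonzero brackets are
\[
[z,X]=\Re\bigl(\overline z\,S(X,\cdot)\bigr)\in V^*,\qquad z\in\C,\ X\in V .
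\]
The subspace $\mathfrak a=V\oplus V^*$ is a $J$-invariant abelian ideal of codimension two. Let $\omega$ be the sum of the standard form on $\C$ and the canonical form on $\mathfrak a$, for which $V,V^*$ are isotropic and $\omega(\alpha,X)=\alpha(X)$. It is of type $(1,1)$, and it is closed because $S$ is symmetric. The Nijenhuis tensor on $(z,X)$, evaluated at $Y$, equals
\[
\Re\Bigl(\overline z\,\bigl(S(X,Y)+iS(X,iY)+iS(iX,Y)-S(iX,iY)\bigr)\Bigr),
\]
and this vanishes for each of the three summands of $S$. So $\mathfrak k(Q,H)$ is pseudo-K\"ahler.

\begin{lemma}\label{lem:wild}
Assume that $\dim_\C V\geq3$, and that $H$ and all the forms $\overline zH+zH^\dagger$, $z\neq0$, are non-degenerate. Then $\mathfrak k(Q,H)$ and $\mathfrak k(Q',H)$ are unitarily isomorphic if and only if there are $u\in\mathrm{U}(1)$ and $f\in\mathrm{GL}(V)$ with $f^*Q'=uQ$ and $f^*H=uH$.
\end{lemma}

\begin{proof}
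For $z\neq0$, the $J$-invariant part of the real form $\Re(\overline zS)$ is $\Re(\overline zH+zH^\dagger)$, which is non-degenerate. So $\Re(\overline zS)$ has rank at least $\dim_\C V>2$. Hence $\mathfrak a$ is the set of elements whose adjoint map has rank at most two. If $S(X,\cdot)=0$, then its antilinear part $H(X,\cdot)$ vanishes, so the centre is $V^*$.

A unitary isomorphism therefore preserves $\mathfrak a$, $V^*$ and $\mathfrak a^\perp=\C$. It acts on $\C$ by some $u\in\mathrm{U}(1)$, on $\mathfrak a/V^*\cong V$ by some complex linear $f$, and on $V^*$ by the inverse transpose of $f$. It preserves brackets exactly when $f^*S'=uS$. Separating linear and antilinear parts gives the stated equations. Conversely, any such pair $(u,f)$ defines a unitary isomorphism.
\end{proof}

\begin{theorem}\label{thm:wild}
To each pair $(A_1,A_2)$ of complex $r\times r$ matrices one can associate a two-step nilpotent pseudo-K\"ahler Lie algebra of dimension $40r+2$, with an abelian ideal of codimension two and structure constants that are real affine functions of $(A_1,A_2)$. Two of these Lie algebras are unitarily isomorphic if and only if the corresponding pairs are simultaneously similar.
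\end{theorem}

\begin{proof}
Let $V=\bigoplus_{j=1}^5(V_j\oplus V_j')$, each summand being $\C^r$. Denote the components of $X$ and $Y$ by $x_j,x_j'$ and $y_j,y_j'$. With $\lambda_j=j+1$, define
\begin{align*}
H(X,Y)&=\sum_{j=1}^5\bigl(\tp{x_j}\,\overline{y_j'}+\lambda_j\,\tp{x_j'}\,\overline{y_j}\bigr),\\
Q(X,X)&=\tp{x_1}(x_3+x_4+x_5)+\tp{x_2}(x_3+A_1x_4+A_2x_5).
\end{align*}
The form $H-sH^\dagger$ is degenerate only for $s=\lambda_j^{-1}$ and $s=\lambda_j$, with left kernels $V_j$ and $V_j'$ respectively. None of these values is zero or has modulus one, so Lemma \ref{lem:wild} applies.

Let $Q'$ correspond to $(A_1',A_2')$, and suppose that $f^*H=uH$ and $f^*Q'=uQ$. Then
\[
f^*(H-sH^\dagger)=u(H-\overline u^2sH^\dagger).
\]
So multiplication by $\overline u^2$ preserves the set of positive numbers $\lambda_j^{\pm1}$. This forces $u^2=1$, and then $f$ preserves each $V_j$ and $V_j'$. Writing $f_j=f|_{V_j}$, the equation $f^*Q'=uQ$ becomes
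\[
\tp{f_1}f_3=\tp{f_1}f_4=\tp{f_1}f_5=\tp{f_2}f_3=u\Id,\qquad \tp{f_2}A_1'f_4=uA_1,\qquad \tp{f_2}A_2'f_5=uA_2 .
\]
Hence $f_3=f_4=f_5=:C$ and $\tp{f_2}=uC^{-1}$, so $C^{-1}A_k'C=A_k$ for $k=1,2$. Conversely, given such a matrix $C$, take $u=1$, $f_3=f_4=f_5=C$, $f_1=f_2=\tp C^{-1}$, and let $f$ act on $V_j'$ by $\tp{\overline{f_j}}^{\,-1}$.
\end{proof}

\end{document}
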